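\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cer}{\operatorname{Cer}}
\newcommand{\tors}{\operatorname{tors}}
\renewcommand{\o}{{\text{\rm o}}}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
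\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Deninger--Murre decompositions of Jacobians]{Jacobians with no integral Deninger--Murre decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Deninger--Murre decomposition of the motive of a Jacobian need not exist with integer coefficients, which answers a question of Kahn. Over an algebraically closed field, the obstruction is that the Ceresa cycle need not be divisible by $2$. Over a function field, the decomposition may fail at any prescribed prime, already for the birational motive.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a field $k$, and let $[n]\in CH^g(A\times A)$ be the graph of multiplication by $n$. Deninger and Murre \cite{dm} constructed orthogonal projectors $\pi_0,\dots,\pi_{2g}\in CH^g(A\times A)\otimes\Q$ such that
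\begin{equation}\tag{$*$}\label{eq.dm}
[n]=\sum_{i=0}^{2g} n^i\pi_i\qquad (n\in\Z).
\end{equation}
They induce Beauville's decomposition of the rational Chow groups of $A$ \cite{beau}. This paper is about their denominators when $A$ is the Jacobian $J$ of a pointed curve $C$.

Jacobians are the favourable case. Their minimal curve class is algebraic, which gives an integral Fourier transform on cohomology \cite{bdgf}; this algebraicity fails for very general principally polarised abelian varieties of dimension $\ge 4$ \cite{egfs}. In the hyperelliptic case, Moonen and Polishchuk \cite{mp} have a Fourier duality on integral Chow groups, up to a power of $2$. In \cite{kahn}, Kahn lifts the $\pi_i$ to \'etale Chow groups over a separably closed field, away from the characteristic. He then asks whether, for a Jacobian, certain explicit correspondences are integral Deninger--Murre projectors already in $CH^g(J\times J)$ \cite[Question B.8]{kahn}.

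We answer in the negative, by showing that no correspondences at all have this property. Write $\Cer(C)=C-[-1]_*C\in CH_1(J)$ for the Ceresa cycle \cite{ceresa}.

\begin{Th}\label{T1} The cycle $\Cer(C)$ is not divisible by $2$ in $CH_1(J_k)/\tors$ in the following cases:\\
a) $C$ is a suitable smooth plane quartic over $\Q$, and $k$ is any algebraically closed field of characteristic $0$;\\
b) $C$ is a very general curve of genus $g\ge 3$ over $k=\C$.\\
In both cases, \eqref{eq.dm} has no solution in $CH^g(J_k\times J_k)/2$, and the rational projectors $\pi_i$ do not all come from $CH^g(J_k\times J_k)\otimes \Z_{(2)}$.
\end{Th}

Equation \eqref{eq.dm} has a much weaker consequence, obtained by restricting it to the generic point of the first factor. This is an identity between endomorphisms of the birational motive $h^\o(J)$ of Kahn--Sujatha \cite{ks}, and it only involves $0$-cycles. Over nonclosed fields even this identity has no integral solution, and any prime may be responsible.

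\begin{Th}\label{T2} Let $p$ be a prime number, $e\ge 1$ and $k=\C(t_0,\dots,t_e)$. There is a pointed curve over $k$, with Jacobian $J$, such that $[0],[1],\dots,[p^e-1]$ are linearly independent in $\End(h^\o(J))/p$. If $e\ge 2$, then \eqref{eq.dm} has no solution in $\End(h^\o(J))/p$, hence none in $CH^g(J\times J)/p$.
\end{Th}

The closest earlier result to Theorem \ref{T1} is due to Totaro \cite{totaro}. Building on work of Bloch--Esnault \cite{be}, Schoen \cite{schoen} and Rosenschon--Srinivas \cite{rs}, he proved that $CH^2(J)/l$ is infinite for every prime $l$ when $C$ is very general of genus $3$. For that purpose it is enough to know that $\Cer(C)$ is not divisible by some power of $l$. Here we need the first power of $2$, and this is not seen on the Torelli group, where the Abel--Jacobi invariant of $\Cer(C)$ is \emph{twice} the Johnson homomorphism. We follow the method of \cite{be,totaro}, and combine it with the fact that the Johnson homomorphism does not extend integrally to the mapping class group. This fact goes back to Morita \cite{morita} (see also \cite{hr}); we include a proof of the form we use.

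Theorem \ref{T2} rests on a different construction. In Theorem \ref{t.omega}, we define linear forms on $CH_0/p$ for twisted forms of complex varieties with an action of $(\Z/p)^n$. They come from the connected components of the locus of points whose orbit has at most $p$ elements. The idea of using this locus is that of the Chang--Skjelbred lemma \cite{cs}.

One case is left open: we do not decide whether an \emph{odd} prime can occur in the denominators for a Jacobian over an algebraically closed field.

\subsection*{Notation} Unless otherwise stated, a curve is smooth, projective and geometrically connected. A pointed curve $(C,o)$ is embedded in its Jacobian by $x\mapsto x-o$. If $K$ is a field of characteristic $0$, we write $G_K$ for its absolute Galois group, and $\bar X=X\otimes_K\bar K$ for a $K$-variety $X$. If $M$ is an abelian group, $M/n$ means $M/nM$ and $M/\tors$ is the quotient of $M$ by its torsion subgroup. Correspondences act covariantly.

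\section{Decompositions with coefficients}

In this section we reduce both theorems to statements of nondivisibility.

\subsection{Chow motives}

\begin{defn} Let $\Lambda$ be a commutative ring. A \emph{Deninger--Murre decomposition} of $A$ with coefficients in $\Lambda$ is a family $\pi_0,\dots,\pi_{2g}\in CH^g(A\times A)\otimes\Lambda$ such that $\sum\pi_i=[1]$ and $[n]\circ\pi_i=n^i\pi_i$ for all $n\ne 0$.
\end{defn}

Such a family satisfies \eqref{eq.dm} for $n\ne 0$, and this is the only property we shall use. The contravariant convention is obtained by transposition.

\begin{lemma}\label{l.red} Let $z$ be a cycle on $A$.\\
a) If \eqref{eq.dm} has a solution in $CH^g(A\times A)/p$, then $[m]_*z-[n]_*z$ is divisible by $p$ for all nonzero integers $m\equiv n\pmod p$.\\
b) If the rational projectors $\pi_i$ all come from $CH^g(A\times A)\otimes\Z_{(2)}$, then $z-[-1]_*z$ is divisible by $2$ modulo torsion.
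\end{lemma}

\begin{proof} In a), the right hand side of \eqref{eq.dm} only depends on $n$ modulo $p$. In b), we have $[1]-[-1]=2\sum_{i\text{ odd}}\pi_i$. So an odd multiple of $z-[-1]_*z$ is divisible by $2$ modulo torsion, and then so is this cycle itself.
\end{proof}

\subsection{Birational motives}\label{s.bir} Recall from \cite[\S 2.3]{ks} that effective Chow motives map to a category of birational motives, in which
\[\Hom(h^\o(X),h^\o(Y))=CH_0(Y_{k(X)})\]
for $X,Y$ smooth, projective and connected. Taking $X=\Spec k$, we see that the action of $CH^g(A\times A)$ on $CH_0(A)$ factors through $\End(h^\o(A))$. Write $\{x\}\in CH_0(A)$ for the class of a point $x\in A(k)$.

\begin{lemma}\label{l.bir} Suppose that, for some $x\in A(k)$, the classes $\{mx\}$, $0\le m<p^e$, are linearly independent in $CH_0(A)/p$. Then the $[m]$, $0\le m<p^e$, are linearly independent in $\End(h^\o(A))/p$. If $e\ge 2$, then \eqref{eq.dm} has no solution in this ring.
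\end{lemma}

\begin{proof} The first claim holds because $[m]_*\{x\}=\{mx\}$. A solution of \eqref{eq.dm} would give $[1]=[p+1]$, and $p+1<p^2$.
\end{proof}

\section{Coniveau on abelian threefolds}

Throughout this section, $K$ is a field of characteristic $0$. Cohomology is \'etale, with coefficients in $\F_2$ when none are indicated. If $X$ is a smooth geometrically connected $K$-variety, we write
\[N^1H^3(\bar X)=\Ker\left(H^3(\bar X)\to H^3(\bar K(X))\right),\]
and similarly for other coefficients.

\subsection{A criterion for nondivisibility}\label{s.crit} Let $z$ be a cycle of codimension $2$ on $X$, with support $S$, whose class in $H^4(\bar X)$ is $0$. By purity $H^3_{\bar S}(\bar X)=0$, hence an exact sequence
\[0\to H^3(\bar X)\to H^3(\bar X-\bar S)\overset{\partial}{\longrightarrow} H^4_{\bar S}(\bar X)\to H^4(\bar X).\]
Let $U(z)$ be the inverse image under $\partial$ of the class of $z$. It is a torsor under $H^3(\bar X)$ with a compatible action of $G_K$, and it represents the Abel--Jacobi invariant of $z$ modulo $2$. The next lemma is a form of an argument of Bloch--Esnault \cite{be}.

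\begin{lemma}\label{l.crit} If $z$ is divisible by $2$ in $CH^2(\bar X)$, then $G_K$ has a fixed point on $U(z)/N^1H^3(\bar X)$.
\end{lemma}

\begin{proof} Write $z=2z'+\sum\dv(f_i)$ on $\bar X$, where $f_i$ is a rational function on a prime divisor $D_i$. Let $D$ be a divisor containing $\bar S$, the support of $z'$ and the $D_i$. The class of $z$ in $H^4_D(\bar X)$ is $0$. Therefore, if $u\in U(z)$, its restriction to $\bar X-D$ extends to a class $u_0\in H^3(\bar X)$. Then $u-u_0\in U(z)$ vanishes at the generic point.

Thus the set of elements of $U(z)$ which vanish at the generic point is nonempty. It is a single orbit under $N^1H^3(\bar X)$, and it is stable under $G_K$.
\end{proof}

\subsection{Toric reduction} Let $J$ be a principally polarised abelian threefold over $K$. Then $H^*(\bar J)$ is the exterior algebra on the dual of $J[2]$, and the class $\theta\in H^2(\bar J)$ of the polarisation is the Weil pairing. We consider the following conditions:
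\begin{enumerate}
\item[(M)] The homomorphism $G_K\to \Sp(J[2])$ is surjective.
\item[(T)] There is a discrete valuation ring $R$ with fraction field $K$ and residue characteristic $\ne 2$, over which $J$ extends to a semi-abelian scheme $\sG$ whose special fibre is a torus $T$.
\end{enumerate}

The following proposition takes the place of the $p$-adic Hodge theory used in \cite{be,totaro}. Detecting cup products by a multiplicative degeneration is an idea of Gabber \cite[Appendix]{ct}.

\begin{prop}\label{p.con} Under {\rm (M)} and {\rm (T)}, one has $N^1H^3(\bar J)=\theta\cup H^1(\bar J)$.
\end{prop}

\begin{proof} The inclusion $\supseteq$ is clear, since $\theta$ is the class of a divisor. Fix an extension of the valuation to $\bar K$. Then $T[2]$ lifts to a subgroup $W\subset J[2]$ of dimension $3$, which is isotropic by \cite[Exp. IX, Th. 2.4]{sga7}. We first show that any $c\in N^1H^3(\bar J)$ vanishes on the line $\Lambda^3W$.

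Write $c$ as a sum of products of three characters of $J[2]$. Replace $K$ by a finite extension, and $R$ accordingly, so that $J[2]$ is constant, $T$ is split and $-1$ is a square. Multiplication by $2$ defines a Galois extension of $F=K(J)$ with group $J[2]$. So our expression for $c$ defines a class $c_F\in H^3(F)$. After a further finite extension of $K$, we may assume that $c_F=0$.

Let $w$ be the discrete valuation of $F$ defined by the generic point $\eta$ of $T\subset\sG$. Its residue field is $\kappa(X_1,X_2,X_3)$, where $\kappa$ is the residue field of $R$ and the $X_i$ are a basis of characters of $T$. The morphism $[2]:\sG\to\sG$ is \'etale and sends $\eta$ to $\eta$. Hence our Galois extension is unramified at $w$, with decomposition group $W$ and residue extension $\kappa(\sqrt{X_1},\sqrt{X_2},\sqrt{X_3})$. As $(X_i)\cup(X_i)=0$, the image of $c_F$ over the completion $F_w$ is the inflation of
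\[c(\Lambda^3W)\cdot (X_1)\cup (X_2)\cup (X_3)\in H^3(\kappa(X_1,X_2,X_3)).\]
This inflation map is injective, and the symbol is nonzero by taking three successive residues. So $c(\Lambda^3W)=0$.

Now go back to the original $K$. Since $N^1H^3(\bar J)$ is stable under $G_K$, (M) implies that it annihilates $\Lambda^3W$ for \emph{every} Lagrangian subspace $W\subset J[2]$. Let $(a_i,b_i)$ be a symplectic basis, and let $c_i$ stand for either $a_i$ or $b_i$. The span of these lines contains the $8$ vectors $c_1\wedge c_2\wedge c_3$. It also contains $(a_i+a_j)\wedge(b_i+b_j)\wedge c_l$ for $\{i,j,l\}=\{1,2,3\}$, hence the $6$ vectors $(a_i\wedge b_i+a_j\wedge b_j)\wedge c_l$. These $14$ vectors are independent. Therefore $\dim N^1H^3(\bar J)\le 20-14=6$, which is the dimension of $\theta\cup H^1(\bar J)$.
\end{proof}

\subsection{Torsion cycles} We use two consequences of the Merkurjev--Suslin theorem \cite[\S 18]{ms}, for $X$ smooth, projective and geometrically connected:
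\begin{itemize}
\item the map $H^3(\bar K(X),\mu_2^{\otimes 2})\to H^3(\bar K(X),\Q_2/\Z_2(2))$ is injective;
\item the $2$-primary torsion subgroup of $CH^2(\bar X)$ is isomorphic to $N^1H^3(\bar X,\Q_2/\Z_2(2))$.
\end{itemize}

\begin{cor}\label{c.tors} Under {\rm (M)} and {\rm (T)}, the torsion subgroup of $CH^2(\bar J)$ is $2$-divisible.
\end{cor}

\begin{proof} We omit Tate twists. It is enough to show that $N=N^1H^3(\bar J,\Q_2/\Z_2)$ is equal to its divisible subgroup $D=\theta\cup H^1(\bar J,\Q_2/\Z_2)$. If not, $N/D$ contains an element of order $2$. Since $D$ is divisible, it lifts to an element $c\in N$ of order $2$. Then $c$ comes from a class in $H^3(\bar J)$, which belongs to $N^1H^3(\bar J)$ by the first fact above. Proposition \ref{p.con} gives $c\in D$, a contradiction.
\end{proof}

\section{The Ceresa cycle modulo $2$}

We now check that the fixed point of Lemma \ref{l.crit} does not exist for the Ceresa cycle in genus $3$, and deduce Theorem \ref{T1}.

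\subsection{Review of the Johnson homomorphism}\label{s.john} Let $\Gamma$ be the mapping class group of a closed oriented surface of genus $3$ with one marked point. Let $H$ be the first integral homology group of the surface, $(a_i,b_i)$ a symplectic basis and $\omega=\sum a_i\wedge b_i$. We set
\[V=\Lambda^3H/\omega\wedge H.\]
The vectors $\omega\wedge a_i$ and $\omega\wedge b_i$ involve disjoint pairs of basis vectors of $\Lambda^3H$, with coefficients $\pm1$. It follows that $V$ is torsion-free and that
\begin{equation}\label{eq.odd}
a_1\wedge b_1\wedge a_2\notin 2V.
\end{equation}

If $\gamma\in\Gamma$ acts trivially on $H$, the Abel--Jacobi map extends to a map from the mapping torus of $\gamma$ to the Jacobian $J$. The image of the fundamental class is an element $\tau(\gamma)\in H_3(J,\Z)=\Lambda^3H$. This is the Johnson homomorphism \cite[\S 3]{hain}. We need one of its values \cite[Lemma 4B]{johnson}. Suppose that two disjoint simple closed curves $\alpha,\beta$, of class $\pm a_2$, bound a subsurface of genus $1$ which carries $a_1,b_1$ and does not contain the marked point. Then the Dehn twists along $\alpha$ and $\beta$ satisfy
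\begin{equation}\label{eq.bp}
\tau(T_\alpha T_\beta^{-1})=\pm\, a_1\wedge b_1\wedge a_2.
\end{equation}

For a pointed complex curve $C$ of genus $3$, let $P$ be the set of integral $3$-chains in $J$ with boundary $C-[-1]_*C$, modulo boundaries. It is a torsor under $\Lambda^3H$. These torsors form a $\Gamma$-equivariant local system on Teichm\"uller space, so that $\Gamma$ acts on $P$. Suppose that $\gamma$ acts trivially on $H$. Transporting a chain along $\gamma$ adds to it the cycle swept out by $C$, minus the cycle swept out by $[-1]_*C$. As $[-1]$ acts by $-1$ on $H_3(J,\Z)$, we get, with a suitable sign convention for $\tau$,
\begin{equation}\label{eq.2tau}
\gamma u-u=2\tau(\gamma)\qquad (u\in P),
\end{equation}
as in \cite{hain}. We write $\bar P$ for the torsor under $V/2$ deduced from $P$.

\subsection{Hyperelliptic invariants} View the surface as a double cover of the sphere with $8$ branch points, the marked point lying over one of them. Let $\iota\in\Gamma$ be the covering involution. It acts by $-1$ on $H$ and on $V$.

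The group $H/2$ is identified with the group of subsets of even cardinality of the set of the other $7$ branch points, which we label by $\Z/7$. The intersection form is $(I,I')\mapsto |I\cap I'|$. Half-twists exchanging two of these $7$ points lift to elements of $\Gamma$ which commute with $\iota$. So the image in $\Sp(H/2)$ of the centraliser of $\iota$ contains the symmetric group $\mathfrak S_7$.

\begin{lemma}\label{l.inv} We have $(V/2)^{\mathfrak S_7}=0$.
\end{lemma}

\begin{proof} Let $\sigma$ be the cycle $i\mapsto i+1$, and let $\zeta\in\bar\F_2$ be a primitive $7$th root of $1$. Then $H/2=W\oplus W'$, where $\sigma$ has the eigenvalues $\zeta,\zeta^2,\zeta^4$ on $W$ and $\zeta^3,\zeta^5,\zeta^6$ on $W'$. Both subspaces are isotropic, since neither list contains two inverse eigenvalues.

The only triples of distinct nonzero elements of $\Z/7$ with sum $0$ are $\{1,2,4\}$ and $\{3,5,6\}$. As $\sigma$ has odd order, $(V/2)^\sigma$ therefore has as a basis the generators $\lambda$ of $\Lambda^3W$ and $\lambda'$ of $\Lambda^3W'$. The permutation $i\mapsto -i$ exchanges them. It remains to see that $\lambda+\lambda'$ is not fixed by the transposition $t=(0\,1)$.

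Now $t$ is the transvection along $a=\{0,1\}$. Write $a=e+f$ with $e\in W$, $f\in W'$. We have $f\ne 0$, because the $\sigma^ia$ span $H/2$. Let $i_a$ be the contraction with $a$ for the intersection form. Then
\[(t-1)(\lambda+\lambda')=a\wedge(i_a\lambda+i_a\lambda'),\]
where $i_a\lambda'\in\Lambda^2W'$ and $i_a\lambda=i_f\lambda$ is a nonzero element of $\Lambda^2W$. The component of this vector in $\Lambda^2W\otimes W'$ is $i_f\lambda\otimes f$, a tensor of rank $1$.

On the other hand $\omega=\sum e_i\wedge f_i$, for dual bases $(e_i)$ of $W$ and $(f_i)$ of $W'$. If $h\in H/2$ has component $h_W$ in $W$, the component of $\omega\wedge h$ in $\Lambda^2W\otimes W'$ is $\sum (e_i\wedge h_W)\otimes f_i$, which has rank $0$ or $2$. So $(t-1)(\lambda+\lambda')\ne 0$ in $V/2$.
\end{proof}

\begin{prop}\label{p.nofix} The group $\Gamma$ has no fixed point on $\bar P$.
\end{prop}

\begin{proof} Suppose that $u\in P$ maps to a fixed point. For any $\gamma\in\Gamma$, the image of $\gamma u-u$ in $V$ is then of the form $2\kappa(\gamma)$. Since $V$ is torsion-free, $\kappa$ is a well-defined cocycle:
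\[\kappa(\gamma\gamma')=\kappa(\gamma)+\gamma\kappa(\gamma').\]
By \eqref{eq.2tau}, it coincides with $\tau$ on the elements acting trivially on $H$.

If $\gamma$ commutes with $\iota$, the cocycle relation gives $(\gamma-1)\kappa(\iota)=-2\kappa(\gamma)$. By Lemma \ref{l.inv}, $\kappa(\iota)=2v$ for some $v\in V$. Add to $\kappa$ the coboundary $\gamma\mapsto\gamma v-v$. This does not change its values on the elements acting trivially on $H$, and now $\kappa(\iota)=0$. For any $\gamma\in\Gamma$ we then have, in $V$,
\[\tau(\gamma\iota\gamma^{-1}\iota)=\kappa(\gamma)-\gamma\kappa(\gamma^{-1})=2\kappa(\gamma).\]

Draw a circle on the sphere with $4$ branch points on each side. Its inverse image consists of two curves $\alpha,\beta$ which are exchanged by $\iota$ and cut the surface into two pieces of genus $1$. For $\gamma=T_\alpha$ we get $\gamma\iota\gamma^{-1}\iota=T_\alpha T_\beta^{-1}$. Thus $\tau(T_\alpha T_\beta^{-1})\in 2V$, which contradicts \eqref{eq.bp} and \eqref{eq.odd}.
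\end{proof}

\subsection{Proof of Theorem \ref{T1}} By Lemma \ref{l.red} applied to $z=C$, we only have to prove the assertions on $\Cer(C)$.

a) Let $o=(1:2:3)$, and let $B\subset\A^{14}_\Q$ be the space of ternary quartic forms which vanish at $o$ and define a smooth curve. Write $C_b$ for the curve defined by $b$, and $J_b$ for its Jacobian. By constructibility and generic base change, we may shrink $B$ so that the sets $U(\Cer(C_b))$ of \S\ref{s.crit} are the geometric fibres of a finite \'etale $B$-scheme $U$.

The morphism $B_\C\to\sM_{3,1}$ is smooth, and its nonempty fibres are connected. Hence $\pi_1(B(\C))\to\Gamma$ is surjective. In particular, $\pi_1(B(\C))$ maps onto $\Sp(J_b[2])$. For a complex point $b$, Poincar\'e--Lefschetz duality identifies $U_b$ with the torsor under $\Lambda^3H/2$ deduced from $P$. It takes $\theta\cup H^1(J_b)$ to $\omega\wedge H/2$, as one checks on a symplectic basis. So Proposition \ref{p.nofix} says that $\pi_1(B(\C))$ has no fixed point on $U_b/\theta\cup H^1(J_b)$.

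Consider over $\F_7$ the quartic
\[x^2y^2+y^2z^2+z^2x^2=0.\]
It is the Cremona transform of a smooth conic. It is geometrically irreducible, has three nodes, and passes through $o$. Hilbert subsets of $\Q^{14}$ are $7$-adically dense \cite[Ch. 9, \S\S 2--3]{lang}. We may therefore find a $7$-integral point $b\in B(\Q)$ which reduces to this form, and such that $G_\Q$ has the same image as $\pi_1(B)$ in the permutation group of the geometric fibre of $J[2]\sqcup U$ at $b$.

Let $C=C_b$ and $J=J_b$. Condition (M) holds by the choice of $b$. Condition (T) holds with $R=\Z_{(7)}$: take for $\sG$ the $\Pic^0$ of the plane model \cite[9.2, Ex. 8 and 9.4, Th. 1]{blr}. By Proposition \ref{p.con}, $G_\Q$ has no fixed point on $U(\Cer(C))/N^1H^3(\bar J)$. By Lemma \ref{l.crit}, $\Cer(C)$ is not divisible by $2$ in $CH^2(\bar J)$. By Corollary \ref{c.tors}, it is not divisible by $2$ modulo torsion either.

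Finally, a relation $N(\Cer(C)-2z)=0$, $N\ne 0$, over an extension $k$ of $\bar\Q$ would spread out over a smooth $\bar\Q$-variety, and would specialise to a similar relation over $\bar\Q$. This proves a).

b) Let $C$ be the curve of a), over $\bar\Q$. If $g=3$, let $C_0=C$. Otherwise, let $C_0$ be obtained by attaching a curve $C'$ of genus $g-3$ to $C$ at one point, different from $o$. Let $\sC\to S$ be an algebraic versal deformation of the pointed stable curve $(C_0,o)$, with $S$ irreducible and all fibres of compact type. Then $S$ and $\sC$ are smooth over $\bar\Q$, and $\sJ=\Pic^0_{\sC/S}$ is an abelian scheme.

Since $\sC$ is regular, the Abel--Jacobi map of the generic fibre extends to $\sC\to\sJ$ \cite[8.4, Cor. 6]{blr}. On the special fibre it sends $C$ to $C\times 0\subset J(C)\times J(C')$, and $C'$ into a fibre of the first projection. So the Ceresa cycle of the geometric generic fibre specialises \cite[\S 20.3]{fulton} to a cycle whose direct image on $J(C)$ is $\Cer(C)$. By a), it is not divisible by $2$ modulo torsion. As in a), this persists over any algebraically closed extension of $\bar\Q(S)$.

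A very general complex curve of genus $g$, with a very general base point, is obtained by such an extension. The choice of base point is irrelevant, because algebraically trivial cycles form a divisible group. \qed

\section{Zero-cycles on twisted varieties}

In this section $p$ is any prime, $n\ge 1$ and $G=\mu_p^n$ acts diagonally on $\A^n=\Spec\C[s_1,\dots,s_n]$. We set
\[L=\C(s_1,\dots,s_n),\qquad k=L^G=\C(s_1^p,\dots,s_n^p).\]
Let $Y$ be a smooth connected projective complex variety of dimension $d$, with an action of $G$. Its \emph{twist} is the smooth projective $k$-variety ${}^LY=(Y\otimes_\C L)/G$. Every fixed point $y\in Y^G$ defines a $k$-point of ${}^LY$.

\subsection{The statement} We call \emph{$1$-skeleton} of $Y$ the closed subset
\[Y_1=\bigcup_{[G:G']=p}Y^{G'}.\]
It contains $Y^G$.

\begin{thm}\label{t.omega} Let $\phi:Y_1\to\F_p$ be a locally constant $G$-invariant function. There is a homomorphism
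\[w_\phi:CH_0({}^LY)\to\F_p\]
such that $w_\phi(\{y\})=\phi(y)$ for all $y\in Y^G$.
\end{thm}

We first define a linear form on equivariant cohomology, and then show that it descends to $CH_0({}^LY)$.

\subsection{Review of equivariant cohomology} Write $H^*_G$ for Borel equivariant cohomology with coefficients in $\F_p$, and $R=H^*_G(\mathrm{pt})$. Let $x_i\in R^2$ be the first Chern class of the $i$-th coordinate line of $\A^n$. Then $S=\F_p[x_1,\dots,x_n]$ is a central polynomial subring of $R$, over which $R$ is free of finite rank. The first Chern class identifies the characters of $G$ with the linear forms in the $x_i$.

We use the localisation theorem in the following form \cite[Th. III.1]{hsiang}. For any subgroup $G'\subseteq G$, the restriction map
\begin{equation}\label{eq.loc}
H^*_G(Y)\to H^*_G(Y^{G'})
\end{equation}
becomes an isomorphism after inverting the classes of the characters which are nontrivial on $G'$.

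A $G$-invariant cycle $Z$ of codimension $c$ on a smooth quasi-projective $G$-variety $X$ has a class $cl(Z)\in H^{2c}_G(X)$. It is the usual class of the induced cycle on $(X\times E)/G$, where $E$ is an open subset of a representation, with free action and complement of large codimension \cite{eg}. In particular, $cl$ vanishes on the divisor of an invariant rational function on a $G$-stable reduced equidimensional closed subscheme of $X$.

\subsection{A partial integral} Let $Q$ be the fraction field of $S$. By \eqref{eq.loc} for $G'=G$, there is a unique element $e_\phi\in H^*_G(Y)\otimes_SQ$ which restricts to $\phi_{|Y^G}\in H^0_G(Y^G)$. It is the quotient of a homogeneous class by a product of linear forms of the same total degree. For $c\in H^*_G(Y)$, set
\[I_\phi(c)=\int_Ye_\phi\,c\ \in R\otimes_SQ,\]
where $\int_Y$ is the equivariant direct image to a point.

\begin{prop}\label{p.int} The map $I_\phi$ takes its values in $R$. It is $S$-linear, homogeneous of degree $-2d$, and $I_\phi(cl(y))=\phi(y)$ for $y\in Y^G$.
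\end{prop}

\begin{proof} Since $R$ is free over the normal ring $S$, it is the intersection of its localisations $R_{\mathfrak p}$ at the prime ideals of height $1$ of $S$. Let $\mathfrak p$ be such an ideal. The linear forms contained in $\mathfrak p$ form a subspace of dimension $\le 1$. So the common kernel $G'$ of the corresponding characters has index $1$ or $p$, and $Y^{G'}\subseteq Y_1$.

The characters which are nontrivial on $G'$ are not in $\mathfrak p$. Hence \eqref{eq.loc} is an isomorphism after localising at $\mathfrak p$. The function $\phi_{|Y^{G'}}$ is an element of $H^0_G(Y^{G'})$, so it lifts to $H^*_G(Y)_{\mathfrak p}$. By uniqueness, this lift maps to $e_\phi$. Thus $I_\phi(c)\in R_{\mathfrak p}$, which proves the first claim.

Linearity and homogeneity are clear, and the last claim is the projection formula.
\end{proof}

In particular, $I_\phi$ vanishes on $H^j_G(Y)$ for $j<2d$. If $Z$ is a $G$-invariant cycle of dimension $n$ on $Y\times\A^n$, its class lies in $H^{2d}_G(Y\times\A^n)=H^{2d}_G(Y)$. We abbreviate $I_\phi(cl(Z))\in\F_p$ to $I_\phi(Z)$.

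\begin{lemma}\label{l.vert} If no component of $Z$ dominates $\A^n$, then $I_\phi(Z)=0$.
\end{lemma}

\begin{proof} We may assume $Z$ effective. Choose a nonzero polynomial $h(s)$ which vanishes on its support. Fix an index $i$. Pull back $Z$ along
\[Y\times\A^n\times\mathbb G_m\to Y\times\A^n,\qquad (y,s,\lambda)\mapsto(y,s_1,\dots,\lambda s_i,\dots,s_n),\]
and let $\sZ$ be the closure of the result in $Y\times\A^n\times\A^1$. Its fibre at $\lambda=1$ is $Z$. Its fibre $Z'$ at $\lambda=0$ is an effective $G$-invariant cycle of dimension $n$. We have $cl(Z')=cl(Z)$, as both are restrictions of $cl(\sZ)$.

The cycle $\sZ$ is invariant under $(s_i,\lambda)\mapsto(\mu s_i,\mu^{-1}\lambda)$. So $Z'$ is invariant under scaling of $s_i$. It is also invariant under the scalings of other coordinates which preserve $Z$. Moreover, the part of $h$ of lowest degree in $s_i$ vanishes on the support of $Z'$.

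Doing this for $i=1,\dots,n$, we reduce to the case where $Z$ is invariant under $\mathbb G_m^n$. Then
\[Z=\sum_{\emptyset\ne M\subseteq\{1,\dots,n\}}Z_M\times\{s_i=0\text{ for }i\in M\},\]
where $Z_M$ is a $G$-invariant cycle of dimension $|M|$ on $Y$. The empty set does not occur because no component dominates $\A^n$. Therefore
\[I_\phi(Z)=\sum_M\Big(\prod_{i\in M}x_i\Big)I_\phi(cl(Z_M)).\]
Each term is $0$, since $cl(Z_M)$ has degree $2d-2|M|<2d$.
\end{proof}

\subsection{Proof of Theorem \ref{t.omega}} A $0$-cycle $z$ on ${}^LY$ pulls back to a $G$-invariant $0$-cycle on $Y\otimes_\C L$, which is the generic fibre of $Y\times\A^n\to\A^n$. Let $\bar z$ be its closure, and set $w_\phi(z)=I_\phi(\bar z)$. For $y\in Y^G$ we have $\bar y=y\times\A^n$, so $w_\phi(y)=\phi(y)$ by Proposition \ref{p.int}.

Suppose that $z$ is the divisor of a function $f$ on an integral closed subscheme $D\subseteq{}^LY$ of dimension $1$. The closure $\bar D$ of $D\otimes_kL$ in $Y\times\A^n$ is reduced, $G$-stable and of pure dimension $n+1$, and $f$ is an invariant rational function on it. Its divisor on $\bar D$ is $\bar z+Z$, where $Z$ is $G$-invariant and has no component dominating $\A^n$. As $cl(\bar z+Z)=0$, Lemma \ref{l.vert} gives $w_\phi(z)=0$. \qed

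\section{Birational motives of Jacobians}

We keep the notation of the previous section, with $n=e+1$. Thus $k$ is the field of Theorem \ref{T2}.

\subsection{An abelian variety with disconnected $1$-skeleton} Let $E$ be a complex elliptic curve, and let
\[Y=\Big\{a:G\to E\ \Big|\ \sum_{\gamma\in G}a(\gamma)=0\Big\}.\]
This is an abelian variety, isomorphic to $E^{p^n-1}$, on which $G$ acts by translation of the variable. The action is by group automorphisms, so $A={}^LY$ is an abelian variety over $k$. The group $Y^G$ consists of the constant functions with value in $E[p^n]$, and it is a subgroup of $A(k)$.

\begin{prop}\label{p.ex} Let $x\in Y^G$ be a point of order $p^n$. The classes $\{mx\}$, $0\le m<p^e$, are linearly independent in $CH_0(A)/p$.
\end{prop}

\begin{proof} Let $G'$ be a subgroup of index $p$. An element $a\in Y^{G'}$ is a function on $G/G'$, and we set
\[\rho_{G'}(a)=\sum_{\gamma\in G/G'}a(\gamma).\]
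The equation of $Y$ reads $p^e\rho_{G'}(a)=0$. So $\rho_{G'}$ is a continuous $G$-invariant map from $Y^{G'}$ to the finite set $E[p^e]$.

If $G''$ is another subgroup of index $p$, then $Y^{G'}\cap Y^{G''}=Y^G$. On this intersection, both $\rho_{G'}$ and $\rho_{G''}$ are multiplication by $p$. Hence these maps glue to a locally constant $G$-invariant map $\rho:Y_1\to E[p^e]$.

The elements $\rho(mx)=mpx$, $0\le m<p^e$, are distinct. Let $\phi_j$ be the characteristic function of $\rho^{-1}(jpx)$. Theorem \ref{t.omega} gives $w_{\phi_j}(\{mx\})=\delta_{jm}$ for $0\le j,m<p^e$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}} By Bertini's theorem, there is a curve $C\subset A$ passing through the rational points $0$ and $x$. Take $0$ as base point. The inclusion of $C$ extends to a homomorphism $f:J\to A$, which sends the point $\xi\in J(k)$ defined by $x\in C(k)$ to $x$. Then $f_*\{m\xi\}=\{mx\}$ for all $m$. By Proposition \ref{p.ex}, the classes $\{m\xi\}$, $0\le m<p^e$, are linearly independent in $CH_0(J)/p$. We conclude by Lemma \ref{l.bir}. \qed

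\begin{rk} Over $L$, the abelian variety $A$ becomes a power of an elliptic curve. It then has an integral Deninger--Murre decomposition, by the theorem of the cube. So the obstruction of Proposition \ref{p.ex} disappears after a finite extension, unlike that of Theorem \ref{T1}. This is why our method does not reach odd primes over algebraically closed fields.
\end{rk}

\begin{thebibliography}{99}
\bibitem{beau} A. Beauville {\it Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. {\bf 273} (1986), 647--651.
\bibitem{bdgf} T. Beckmann, O. de Gaay Fortman {\it Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compositio Math. {\bf 159} (2023), 1188--1213.
\bibitem{be} S. Bloch, H. Esnault {\it The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. {\bf 304} (1996), 303--314.
\bibitem{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud, N\'eron models, Springer, 1990.
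\bibitem{ceresa} G. Ceresa {\it $C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. {\bf 117} (1983), 285--291.
\bibitem{cs} T. Chang, T. Skjelbred {\it The topological Schur lemma and related results}, Ann. of Math. {\bf 100} (1974), 307--321.
\bibitem{ct} J.-L. Colliot-Th\'el\`ene {\it Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees} (with an appendix by O. Gabber), Enseign. Math. {\bf 48} (2002), 127--146.
\bibitem{dm} C. Deninger, J. Murre {\it Motivic decomposition of abelian schemes and the Fourier transform}, J. reine angew. Math. {\bf 422} (1991), 201--219.
\bibitem{eg} D. Edidin, W. Graham {\it Equivariant intersection theory}, Invent. Math. {\bf 131} (1998), 595--634.
\bibitem{egfs} P. Engel, O. de Gaay Fortman, S. Schreieder {\it Matroids and the integral Hodge conjecture for abelian varieties}, preprint, arXiv:2507.15704.
\bibitem{fulton} W. Fulton, Intersection theory, Springer, 1984.
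\bibitem{sga7} A. Grothendieck, Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I), Lect. Notes in Math. {\bf 288}, Springer, 1972.
\bibitem{hain} R. Hain {\it Torelli groups and geometry of moduli spaces of curves}, {\it in} Current topics in complex algebraic geometry, MSRI Publ. {\bf 28}, Cambridge University Press, 1995, 97--143.
\bibitem{hr} R. Hain, D. Reed {\it Geometric proofs of some results of Morita}, J. Algebraic Geom. {\bf 10} (2001), 199--217.
\bibitem{hsiang} W.-Y. Hsiang, Cohomology theory of topological transformation groups, Springer, 1975.
\bibitem{johnson} D. Johnson {\it An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. {\bf 249} (1980), 225--242.
\bibitem{kahn} B. Kahn {\it Divided powers on abelian varieties}, preprint, arXiv:2602.11135.
\bibitem{ks} B. Kahn, R. Sujatha {\it Birational motives, I: pure birational motives}, Ann. $K$-Theory {\bf 1} (2016), 379--440.
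\bibitem{lang} S. Lang, Fundamentals of Diophantine geometry, Springer, 1983.
\bibitem{ms} A. Merkurjev, A. Suslin {\it $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR {\bf 46} (1982), 1011--1046.
\bibitem{mp} B. Moonen, A. Polishchuk {\it Divided powers in Chow rings and integral Fourier transforms}, Adv. Math. {\bf 224} (2010), 2216--2236.
\bibitem{morita} S. Morita {\it The extension of Johnson's homomorphism from the Torelli group to the mapping class group}, Invent. Math. {\bf 111} (1993), 197--224.
\bibitem{rs} A. Rosenschon, V. Srinivas {\it The Griffiths group of the generic abelian $3$-fold}, {\it in} Cycles, motives and Shimura varieties, Tata Inst. Fund. Res., 2010, 449--467.
\bibitem{schoen} C. Schoen {\it Complex varieties for which the Chow group mod $n$ is not finite}, J. Algebraic Geom. {\bf 11} (2002), 41--100.
\bibitem{totaro} B. Totaro {\it Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. {\bf 183} (2016), 363--375.
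\end{thebibliography}
\end{document}
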